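\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title[Standing waves for the defocusing fourth order NLS]{Embedded Standing Waves and Failure of Scattering for the Defocusing Fourth Order NLS with Mixed Dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing equation $i\partial_tu+\Delta^2u+\Delta u+|u|^{p-1}u=0$ on $\R^d$. For all $d\geq1$ and $p>1$ with $(d,p)\neq(3,3)$, we show that it has standing waves of finite energy and positive frequency if and only if $(d-2)p<d+2$. The waves we construct decay exponentially, although their frequencies lie inside the continuous spectrum. In particular large data scattering is false in this range.
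\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the long time dynamics of the Cauchy problem
\begin{equation}\label{NLS}
\left\{\begin{aligned}
i\partial_tu+\Delta^2u+\eps\Delta u+|u|^{p-1}u&=0,\quad (t,x)\in\R\times\R^d,\quad p>1\\
u(0)&=u_0\in H^2(\R^d)
\end{aligned}\right..
\end{equation}
Fourth order Schr\"odinger equations were proposed by Karpman and Shagalov as models of intense laser beams (see \cite{KS}, and also \cite{FIP}). The flow preserves the $L^2$ norm and the energy
\[
E(u)=\int_{\R^d}\Big(\frac12|\Delta u|^2-\frac\eps2|\nabla u|^2+\frac1{p+1}|u|^{p+1}\Big)dx.
\]
The nonlinearity is defocusing: for every $\eps\in\R$ these two quantities control the $H^2$ norm. Together with the dispersive estimates of \cite{BKS}, this gives global existence for all data when $(d-4)p<d+4$ (see \cite{P1}).

It is then natural to ask whether all solutions behave like linear ones for large times. For $\eps\leq0$ there are several positive answers. Pausader and Xia \cite{PX} treated $d\leq4$ and $p>1+8/d$, and the energy critical power is studied in \cite{P1,P2,MXZ}. For $\eps>0$ the two dispersive terms enter the virial and Morawetz identities with opposite signs. For instance, global existence is obtained in \cite{P1} for every $\eps$, but scattering only for $\eps\leq0$. To our knowledge the large data problem for $\eps>0$ has remained open. We treat this case, and by scaling we assume from now on that
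\[
\eps=1.
\]

\begin{definition}
A global solution $u$ to \eqref{NLS} {\em scatters} if there are $\psi^\pm\in H^2$ such that $\|u(t)-e^{it(\Delta^2+\Delta)}\psi^\pm\|_{H^2}\to0$ as $t\to\pm\infty$. A {\em standing wave} of frequency $\omega\in\R$ is a solution $e^{i\omega t}\varphi(x)$ with $0\neq\varphi\in H^2\cap L^\infty$, so that
\begin{equation}\label{SW}
\Delta^2\varphi+\Delta\varphi+|\varphi|^{p-1}\varphi=\omega\varphi.
\end{equation}
\end{definition}

A standing wave does not scatter, because linear solutions tend weakly to zero. Our main result is the following.

\begin{theorem}\label{main}
Let $d\geq1$, $p>1$ and $(d,p)\neq(3,3)$. Then \eqref{NLS} has a standing wave of positive frequency if and only if
\begin{equation}\label{sub}
(d-2)p<d+2.
\end{equation}
Under \eqref{sub} there are exponentially decaying standing waves whose frequencies tend to $0^+$. In particular there are $H^2$ solutions that scatter in neither time direction.
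\end{theorem}

The spectrum of $\Delta^2+\Delta$ is $[-1/4,\infty)$, and the sign of the nonlinearity forces $\omega>-1/4$ in \eqref{SW}. Thus any standing wave is an {\em embedded soliton} in the terminology of \cite{CMYK}, and one expects an oscillating tail that is not in $L^2$. Solutions outside $L^2$ of fourth order Helmholtz equations are studied in \cite{BCM}. In $1D$ the origin is a saddle-center, and we refer to \cite{AM,L} for the obstruction given by exponentially small tails. Two-hump solutions without tails were found in $1D$ by numerical and formal methods in \cite{B,CA}. Rigorous results on such orbits, starting from a given homoclinic loop or from a special configuration of complex singularities, are in \cite{MHO,BGP}. We know of no previous construction of an $L^2$ solution to \eqref{SW} for $d\geq2$.

Theorem \ref{main} is the union of the next four statements.

\begin{theorem}\label{thm1D}
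Let $d=1$ and $p>1$. For a sequence $\omega_n\to0^+$, equation \eqref{SW} has real, nonzero, exponentially decaying solutions $\varphi_n$, each of them even or odd.
\end{theorem}

\begin{theorem}\label{thmrad}
Let $d\geq2$, let $p>1$ satisfy \eqref{sub}, and assume that $p$ is not an odd integer. For a sequence $\omega_n\to0^+$, equation \eqref{SW} has real, radial, nonzero, exponentially decaying solutions $\varphi_n$.
\end{theorem}

\begin{theorem}\label{thmvor}
Let $d=2$, let $p\geq3$ be an odd integer and let $\omega_*>0$. For every large integer $m$, equation \eqref{SW} has a nonzero, exponentially decaying solution of the form $e^{im\theta}\phi(r)$, with frequency in $(0,\omega_*)$.
\end{theorem}

\begin{theorem}\label{thmnon}
Let $(d-2)p\geq d+2$. Then there is no standing wave with $\omega\notin(-1/4,0)$, and there is no radial standing wave of any frequency.
\end{theorem}

\begin{remark}\label{size}
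For $d\leq3$ the range \eqref{sub} contains powers $p>1+8/d$, so the theorem of \cite{PX} cannot be extended to $\eps>0$. The waves in Theorems \ref{thm1D} and \ref{thmrad} satisfy
\[
\|\varphi_n\|_{L^2}^2\simeq\omega_n^{\frac2{p-1}-\frac d2},\qquad \|\nabla\varphi_n\|_{H^1}\to0.
\]
Hence they also rule out small data scattering in $H^2$ when $p<1+4/d$.
\end{remark}

\begin{remark}
Let us describe the mechanism. The symbol $|\xi|^4-|\xi|^2$ has a local maximum at the origin, so long waves obey a {\em focusing} second order NLS. Its bound states emit a short wave, which has to be cancelled. In $1D$ we cancel it with a second hump, as in \cite{MHO}. In Theorem \ref{thmrad} we start from a bound state with a nodal sphere. The limited smoothness of $|s|^{p-1}s$ makes this sphere the dominant source of the short wave, whose amplitude then changes sign infinitely often as $\omega\to0$. For odd powers this source vanishes. In Theorem \ref{thmvor} we bend a $1D$ two-hump wave into a ring, and we use the force exerted by the short wave trapped inside to tune the radius.
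\end{remark}

\begin{remark}
The cubic equation in $3D$ is covered by neither construction, and we leave it open. We also do not decide whether scattering holds in the range of Theorem \ref{thmnon}, which contains the energy critical power.
\end{remark}

\subsection{Notations}
We set $f(s)=|s|^{p-1}s$ and $F(s)=|s|^{p+1}/(p+1)$. Radial functions are identified with functions of $r=|x|$. We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of the large parameter in use, and $A\simeq B$ if $A\lesssim B\lesssim A$. The Bessel functions $J_\nu$, $Y_\nu$, $H_\nu=J_\nu+iY_\nu$ and $I_\nu$ are as in \cite{W}, where the properties that we quote can be found.

\section{Pohozaev identities and the second order system}

\begin{lemma}\label{poho}
Let $\varphi$ be the profile of a standing wave, $N=\|\varphi\|_{L^{p+1}}^{p+1}$ and $c_p=\frac{d(p-1)}{2(p+1)}$. Then
\[
\|\Delta\varphi\|_{L^2}^2-\|\nabla\varphi\|_{L^2}^2+N=\omega\|\varphi\|_{L^2}^2,\qquad
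2\|\Delta\varphi\|_{L^2}^2-\|\nabla\varphi\|_{L^2}^2+c_pN=0,
\]
and therefore
\begin{equation}\label{poho2}
\omega\|\varphi\|_{L^2}^2+\|\Delta\varphi\|_{L^2}^2=(1-c_p)N.
\end{equation}
\end{lemma}

\begin{proof}
Since $f(\varphi)\in L^2$, we have $\varphi\in H^4$. We pair \eqref{SW} with $\varphi$ and with $\chi(x/R)(x\cdot\nabla\varphi+\frac d2\varphi)$, where $\chi$ is a cutoff, take real parts and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmnon}]
Here $c_p\geq1$, so $\omega<0$ by \eqref{poho2}. The first identity gives $\omega>-1/4$. Hence $\Delta^2+\Delta-\omega=(\Delta+a_1^2)(\Delta+a_2^2)$ with $0<a_1<a_2$. Suppose that $\varphi$ is radial and put $w_j=r^{\frac{d-1}2}(\Delta+a_{3-j}^2)\varphi$. Since $r^{\frac{d-1}2}\varphi$ is a multiple of $w_1-w_2$,
\[
|w_j''+a_j^2w_j|\lesssim q\,(|w_1|+|w_2|),\qquad q=r^{-2}+|\varphi|^{p-1}.
\]
The radial Sobolev bound $|\varphi|\lesssim r^{-\frac{d-1}2}$ and $p-1\geq\frac4{d-2}$ give $q\in L^1(1,\infty)$. The function $e=\sum_j(|w_j'|^2+a_j^2|w_j|^2)$ is integrable on $(1,\infty)$ and satisfies $|e'|\lesssim qe$. By Gronwall's lemma $e\equiv0$, so $\varphi=0$.
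\end{proof}

For the existence results we split \eqref{SW} into an equation for long waves and one for short waves:
\begin{equation}\label{sys}
-\Delta V+V=f(U),\qquad \Delta W+k^2W=f(U),\qquad U=V+W.
\end{equation}

\begin{lemma}\label{red}
Let $k>1$ and let $(V,W)$ be a bounded, exponentially decaying solution to \eqref{sys} on $\R^d$ with $U\neq0$. Then
\[
\varphi(x)=\Big(\frac{k^2+1}{(k^2-1)^2}\Big)^{\frac1{p-1}}U\Big(\frac x{\sqrt{k^2-1}}\Big)
\]
is the profile of a standing wave of frequency $\omega=k^2/(k^2-1)^2$.
\end{lemma}

\begin{proof}
By \eqref{sys} we have $V,W\in H^2$ and $(\Delta+k^2)(1-\Delta)U=(k^2+1)f(U)$. It remains to rescale.
\end{proof}

So we have to solve \eqref{sys} for arbitrarily large $k$. In Theorems \ref{thm1D} and \ref{thmrad} the $L^2$ and $L^{p+1}$ norms of $U$ will be of order one. Remark \ref{size} then follows by scaling, since Lemma \ref{poho} gives $\|\nabla\varphi\|_{H^1}^2\lesssim N$ when $\omega>0$.

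We shall use twice the one-dimensional case of the Leray--Schauder continuation principle \cite{LS}.

\begin{lemma}\label{cont}
Let $M$ be real and continuous on $[a_-,a_+]\times[t_1,t_2]$, positive on one of the sides $a=a_\pm$ and negative on the other. Then $\{M=0\}$ contains a connected set that meets both $\{t=t_1\}$ and $\{t=t_2\}$.
\end{lemma}

\section{Standing waves in $1D$}\label{sec1D}

Let $d=1$ and $Z=W'+ikW$, so that $Z'=ikZ+f(U)$. The system \eqref{sys} is invariant under reflections of $x$ and under change of sign, and it has the first integral
\[
\mathcal H=\tfrac12(V'^2-V^2)-\tfrac12|Z|^2+F(U).
\]
Let $Q(x)=Ae^x(1+e^{(p-1)x})^{-\frac2{p-1}}$, with $A^{p-1}=2(p+1)$, be the even soliton of $-Q''+Q=f(Q)$.

\begin{lemma}\label{unst}
For large $k$ there is a solution to \eqref{sys} on $(-\infty,2]$, continuous in $k$, such that $e^{-x}V\to A$ at $-\infty$ and
\[
|V-Q|+|V'-Q'|\lesssim k^{-2}e^x,\qquad |Z|\lesssim k^{-1}e^{px}.
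\]
If $p$ is an odd integer, it is analytic in $k$.
\end{lemma}

\begin{proof}
We solve
\[
V(x)=Ae^x-\int_{-\infty}^x\sinh(x-t)f(U)\,dt,\qquad Z(x)=\int_{-\infty}^xe^{ik(x-t)}f(U)\,dt,
\]
where $W=k^{-1}\Im Z$, by contraction in the norm $\sup e^{-x}|\cdot|$ on a half-line $(-\infty,-X]$ independent of $k$. As $W=O(k^{-1}e^{px})$, Gronwall's lemma extends the solution up to $x=2$, with $|U|+|U'|\lesssim e^x$. One integration by parts now gives the bound on $Z$. Thus $W=O(k^{-2}e^{px})$, and Gronwall's lemma gives the bound on $V-Q$. The solution parametrizes the unstable manifold of the origin, which is analytic in $k$ when $f$ is a polynomial.
\end{proof}

On this solution $\mathcal H=0$. The function $V'$ has a unique zero $x_k$ in $(-\infty,2]$, and $x_k=O(k^{-2})$. We put
\[
\delta=\delta(k)=W'(x_k)=O(k^{-1}).
\]
If $\delta=0$ the solution is even about $x_k$, and hence it decays at both ends. Otherwise we follow it further.

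\begin{prop}\label{pass}
Assume $\delta\neq0$ and translate so that $x_k=0$. For large $k$, the function $V$ has a first zero $\ell=\log(1/|\delta|)+O(1)$, this zero is simple, and
\begin{equation}\label{phase}
Z(\ell)=2\delta e^{ik\ell}(1+o(1))\quad\text{as }k\to\infty.
\end{equation}
On $[0,\ell]$ we have $|V|\lesssim e^{-x}$ and $|Z|\lesssim|\delta|+k^{-1}e^{-x}$, and $V\to Q$ locally uniformly.
\end{prop}

\begin{proof}
Let $(\tilde V,\tilde W)(x)=(V,W)(-x)$, and set $v=V-\tilde V$, $w=W-\tilde W$, $z=w'+ikw$. Then
\[
v''=v-g,\quad z'=ikz+g,\quad g=f(U)-f(\tilde U),\quad v(0)=v'(0)=0,\quad z(0)=2\delta.
\]
Let $L=\log(c/|\delta|)$ with $c\in(0,1)$ to be fixed. On an initial segment of $[0,L]$ we assume
\begin{equation}\label{boot}
|v|+|v'|\leq|\delta|,\qquad|z|\leq3|\delta|.
\end{equation}
There $|U|+|\tilde U|\lesssim e^{-x}$, so $|g|\lesssim e^{-(p-1)x}(|v|+|\delta|/k)$. In particular $|v|+|v'|\lesssim|\delta|/k$ for $x\leq1$. By subtracting the identities $\mathcal H=0$ for the two solutions we get
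\[
\tilde V'v'-\tilde V''v=\tilde W'w'-\tilde W''w+O(\delta^2)=O(\delta^2+k^{-1}|\delta|e^{-px}).
\]
The left hand side equals $\tilde V'^2(v/\tilde V')'$, and $-\tilde V'\simeq e^{-x}$ for $x\geq1$. An integration yields
\[
|v|+|v'|\lesssim\delta^2e^x+|\delta|/k\leq(c+k^{-1})|\delta|.
\]
Consequently
\[
|e^{-ikx}z-2\delta|\lesssim\int_0^Le^{-(p-1)t}(\delta^2e^t+|\delta|/k)\,dt=o(\delta).
\]
These constants do not depend on $c$. So for $c$ small and $k$ large, \eqref{boot} holds on all of $[0,L]$. We also take $c$ so small that $\tilde V>2|\delta|$ on $[0,L]$ and $-\tilde V'(L)>2|\delta|$.

On any interval $[L,L+C]$ of fixed length, $V$, $V'$ and $Z$ are $O(\delta)$ and $f(U)=o(\delta)$. Thus $Z=2\delta e^{ikx}(1+o(1))$ there, and
\[
V=\alpha_1e^{L-x}-\alpha_2e^{x-L}+o(\delta)\quad\text{in }C^1,
\]
where $\alpha_1-\alpha_2=V(L)>0$ and $\alpha_1+\alpha_2=-V'(L)>0$, so $\alpha_1\simeq|\delta|$. From $\mathcal H=0$ we get $\alpha_1\alpha_2=(1+o(1))\delta^2$. Hence $\alpha_2\simeq|\delta|$, and $V$ crosses zero transversally at a bounded distance from $L$.
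\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1D}]
If $\delta(k)=0$ along a sequence $k\to\infty$, we obtain even solutions. Otherwise $\delta$ has a constant sign for large $k$. Then $k\ell$ is continuous and tends to infinity, so by \eqref{phase} the function
\begin{equation}\label{defD}
D(k)=W(\ell)
\end{equation}
changes sign infinitely often. At a zero of $D$ we have $V(\ell)=W(\ell)=0$, so the solution is odd about $\ell$ and decays at both ends. We conclude by Lemma \ref{red}.
\end{proof}

In Section \ref{secvor} we need to know that the second alternative occurs for odd powers. The argument is in the spirit of Amick and McLeod \cite{AM}.

\begin{lemma}\label{nonzero}
If $p$ is an odd integer, then $\delta(k)\neq0$ for all large $k$.
\end{lemma}

\begin{proof}
We use the normalization of Lemma \ref{unst} and look for $U$ as a series $\sum a_Ne^{Nx}$ over $N=1,p,2p-1,\dots$ The coefficients are determined by
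\[
a_1=A,\qquad(1-N^2)a_N=\frac{k^2+1}{k^2+N^2}\sum_{N_1+\dots+N_p=N}a_{N_1}\cdots a_{N_p}.
\]
The series of $Q$ converges absolutely for $\Re x<0$. Its coefficients alternate in sign, so their moduli $q_N$ satisfy $(N^2-1)q_N=\sum q_{N_1}\cdots q_{N_p}$. Put $\psi(N)=c\,(N/k-1)_+$ with $c=\frac1{2(p-1)}$. The difference $\psi(N)-\sum_i\psi(N_i)$ vanishes for $N\leq k$ and is at most $1/2$ for $N>k$. In the latter case $\frac{k^2+1}{k^2+N^2}\leq e^{-1/2}$, if $k\geq3$. By induction $|a_N|\leq q_Ne^{-\psi(N)}$.

So the series converges absolutely for $\Re x<c/k$, and by uniqueness its sum is $U$. Since $x_k=O(k^{-2})$, the function $U$ is holomorphic and bounded on an open half-plane containing $\{\Re x\leq x_k\}$. If it were even about $x_k$, it would extend to a bounded, nonconstant entire function.
\end{proof}

\section{Perturbative results in the radial case}

In this section and in the next one $d\geq2$, \eqref{sub} holds, and all functions are radial. We put $\sigma=(d-2)/2$, and by \eqref{sub} we can fix $\beta\in(0,1/2)$ with $\beta\leq2-\sigma(p-1)$. Let $K$ be a positive decaying solution to $\Delta K=K$ on $r>0$, so that $K\simeq r^{-\frac{d-1}2}e^{-r}$ for $r\geq1$. The spaces $X$ and $Y$ consist of the continuous functions on $(0,\infty)$ with finite norm
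\[
\|U\|_X=\sup_{r\leq1}r^\sigma|U|+\sup_{r\geq1}\frac{|U|}K,\qquad
\|g\|_Y=\sup_{r\leq1}r^{\sigma+2-\beta}|g|+\sup_{r\geq1}\frac{|g|}{K^p}.
\]
The map $f:X\to Y$ is Lipschitz on bounded sets. We allow growth at the origin because the short wave focuses there.

\subsection{The short wave}
Let
\[
h=j+iy=(\pi k/2)^{1/2}r^{-\sigma}H_\sigma(kr).
\]
It solves $\Delta h+k^2h=0$ for $r>0$, and $r^{d-1}(jy'-j'y)=k$. For $kr\geq1$,
\begin{equation}\label{hankel}
h=r^{-\frac{d-1}2}e^{i(kr-\theta_d)}\big(1+b(kr)\big),\qquad\theta_d=\frac{(d-1)\pi}4,\quad b^{(l)}(t)=O(t^{-1-l}).
\end{equation}
For $kr\leq1$ we have $|j|\lesssim k^{\sigma+1/2}$ and $|y|\lesssim k^{\sigma+1/2}(kr)^{-2\sigma}(1+|\log kr|)$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For real $g\in Y$ we define
\begin{align*}
B_kg&=\int_0^\infty jg\,t^{d-1}dt,\\
T_kg(r)&=\frac1k\Im\Big(\overline{h(r)}\int_r^\infty hg\,t^{d-1}dt\Big)+\frac1k\chi(kr)y(r)B_kg.
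\end{align*}
The first term of $T_kg$ is the unique exponentially decaying solution to $\Delta W+k^2W=g$ on $r>0$. The second term removes its singularity: for $kr\leq1$,
\begin{equation}\label{near0}
T_kg=\frac jk\int_r^\infty yg\,t^{d-1}dt+\frac yk\int_0^rjg\,t^{d-1}dt.
\end{equation}
In particular $r^{d-1}(T_kg)'\to0$ at the origin. Hence $T_kg$ solves $\Delta W+k^2W=g$ in $\mathcal D'(\R^d)$ whenever $B_kg=0$.

\begin{lemma}\label{Tk}
We have $|B_kg|\lesssim k^{1/2-\beta}\|g\|_Y$ and $\|T_kg\|_X\lesssim k^{-\beta}\|g\|_Y$.
\end{lemma}

\begin{proof}
Let $\|g\|_Y=1$. The integral $\int_r^\infty|hg|t^{d-1}dt$ is $O(r^{\beta-1/2})$ for $1/k\leq r\leq1$, and $O(e^{-r})$ for $r\geq1$. For $r\leq1/k$,
\[
\int_0^r|jg|t^{d-1}dt\lesssim k^{\sigma+1/2}r^{\sigma+\beta},\qquad
\int_r^{1/k}|yg|t^{d-1}dt\lesssim k^{1/2-\sigma-\beta}r^{-\sigma}.
\]
We insert these bounds in the definitions, using \eqref{near0} for $kr\leq1$.
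\end{proof}

\subsection{The long wave}
We first solve the equation for $V$ near infinity. For $\rho\geq1$ let $K_\rho=K/K(\rho)$.

\begin{lemma}\label{ext}
There is $\gamma_0>0$, with $p(3\gamma_0)^{p-1}\leq1/2$, such that the following holds for every $\rho\geq1$. If $|\gamma|\leq\gamma_0$ and $|W|\leq\gamma_0K_\rho$, the problem
\[
-\Delta V+V=f(V+W)\quad\text{for }r>\rho,\qquad V(\rho)=\gamma
\]
has a unique solution with $|V|\leq2\gamma_0K_\rho$. Both $V$ and $V'(\rho)$ are Lipschitz in $(\gamma,W)$, for the norm $\sup|\cdot|/K_\rho$. If $W=0$, the solution $S_\gamma$ lies between $\gamma K_\rho$ and $2\gamma K_\rho$.
\end{lemma}

\begin{proof}
Let $G_\rho$ be the Dirichlet inverse of $1-\Delta$ on $r>\rho$. Its kernel with respect to $dt$ is positive and at most $CK(r)/K(t)$. Hence $G_\rho(K_\rho^p)\leq CK_\rho$, uniformly in $\rho$. We apply the contraction principle to $V=\gamma K_\rho+G_\rho f(V+W)$.
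\end{proof}

For $a>0$ let $Q_a$ be the regular radial solution to $-\Delta Q+Q=f(Q)$ with $Q_a(0)=a$. The function $e=\frac12Q_a'^2-\frac12Q_a^2+F(Q_a)$ is nonincreasing, so $Q_a$ is global and bounded. By \cite{JK,MTW}, under \eqref{sub} there is $a$ such that $Q_a$ has at least two zeros. The next lemma is a form of the shooting argument of \cite{MTW}, and it spares us any nondegeneracy assumption.

\begin{lemma}\label{shoot}
There are $\rho>1$ and $I=[a_-,a_+]\subset(1,\infty)$ such that, for $a\in I$, the function $Q_a$ has exactly one zero in $[0,\rho]$ and $-\gamma_0/2<Q_a(\rho)<0$. Moreover
\[
M(a)=Q_a'(\rho)-S_{Q_a(\rho)}'(\rho)
\]
satisfies $M(a_-)M(a_+)<0$.
\end{lemma}

\begin{proof}
Consider first any $a$ and $\rho\geq1$ such that
\begin{equation}\label{star}
0<|Q_a(\rho)|<\gamma_0/2,\qquad\rho^{2d-2}e(\rho)<e_0,
\end{equation}
where $e_0$ is a small constant. As long as $|Q_a|\leq1$ we have $|Q_a'|\leq2$ and
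\[
(r^{2d-2}e)'=(d-1)r^{2d-3}\big(2F(Q_a)-Q_a^2\big)\leq-\tfrac{p-1}{p+1}Q_a^2.
\]
So if $|Q_a|$ reaches $1$ after $\rho$, then $e<0$ from that point on, and $Q_a$ can no longer vanish or tend to zero. Also $|Q_a|$ has no local maximum with value in $(0,1)$. It follows that $Q_a$ has at most one zero in $(\rho,\infty)$, and that it does not decay if it has one.

Such a zero exists if and only if $M(a)Q_a(\rho)<0$. Indeed, as long as $|Q_a|\leq3\gamma_0$, the difference $u=Q_a-S_{Q_a(\rho)}$ solves $\Delta u=c(r)u$ with $c\geq1/2$. Hence it is monotone, with the sign of $M(a)$. Say $Q_a(\rho)>0$. If $M(a)<0$, this forces a zero. If $M(a)\geq0$, then $Q_a$ stays positive until it reaches $3\gamma_0$, if it ever does. A later zero would be preceded by a local maximum, which we have excluded. The same monotonicity shows that a decaying $Q_a$ equals $S_{Q_a(\rho)}$ for large $\rho$, and so it satisfies \eqref{star} for large $\rho$.

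Let $\mathcal N$ be the set of $a$ such that $Q_a$ has at least two zeros. Let $\mathcal P$ be the set of $a$ such that $Q_a$ has at most one zero and $e$ is somewhere negative. These sets are open and disjoint, $\mathcal N$ is not empty, and $(0,1]\subset\mathcal P$. If $a\notin\mathcal N\cup\mathcal P$, then $e\geq0$, so every critical point of $Q_a$ is a strict maximum of $|Q_a|$. Thus $Q_a$ is eventually monotone, and its limit is $0$, the only equilibrium with $e\geq0$.

Put $a_*=\inf\mathcal N$ and $a_0=\sup(\mathcal P\cap(0,a_*))$. For $a\in[a_0,a_*]$ the solution decays and has at most one zero. Since \eqref{star} is an open condition, the first part of the proof shows that the number of zeros is constant on $[a_0,a_*]$ and that the decay is uniform. This number is one, because $a_*$ is a limit of points of $\mathcal N$. We fix $\rho$, beyond the zero, such that \eqref{star} holds on $[a_0,a_*]$. Then we choose $a_-\in\mathcal P$ just below $a_0$ and $a_+\in\mathcal N$ just above $a_*$. Note that $M(a_-)\neq0$, since $Q_{a_-}$ does not decay.
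\end{proof}

\subsection{The modified problem}
Let $G$ be the Dirichlet inverse of $1-\Delta$ on the ball $\Omega=\{r<r_1\}$, with $r_1<1$. From
\[
|Gg(r)|\leq\int_r^{r_1}s^{1-d}\int_0^s|g|\,t^{d-1}dt\,ds
\]
we get $\|Gg\|_{X(\Omega)}\lesssim r_1^\beta\|g\|_Y$ and $\|Gg\|_{L^\infty}\lesssim r_1^2\|g\|_{L^\infty}$. We fix $r_1$ so small that, for $a\in I$, we have $Q_a\geq1$ on $\Omega$, and $Gf$ has Lipschitz constant $1/2$ on the unit ball around $Q_a$, both in $X(\Omega)$ and in $L^\infty(\Omega)$.

For $a\in I$ and $W$ small in $X$, we define $V=\mathcal V(a,W)$ as follows:
\begin{itemize}
\item on $\Omega$, it is the fixed point of $V=Q_a+G\big(f(V+W)-f(Q_a)\big)$;
\item on $[r_1,\rho]$, it is continued as a solution to $-\Delta V+V=f(V+W)$;
\item on $[\rho,\infty)$, it is given by Lemma \ref{ext} with $\gamma=V(\rho)$.
\end{itemize}
The map $W\mapsto\mathcal V(a,W)\in X$ is Lipschitz, uniformly in $a$, and so is the jump of $V'$ at $\rho$.

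\begin{prop}\label{mod}
For $a\in I$ and $k$ large there is a unique small $W\in X$ such that $W=T_kf(U)$, where $U=V+W$ and $V=\mathcal V(a,W)$. We have $\|W\|_X+\|U-\mathcal V(a,0)\|_X\lesssim k^{-\beta}$. The functions
\[
\mathcal M(a,k)=V'(\rho^-)-V'(\rho^+),\qquad\mathcal B(a,k)=B_kf(U)
\]
are continuous, and $\mathcal M(a,k)=M(a)+O(k^{-\beta})$. If $\mathcal M=\mathcal B=0$, then $(V,W)$ is a bounded, exponentially decaying solution to \eqref{sys}.
\end{prop}

\begin{proof}
Existence, uniqueness and the estimates follow from Lemma \ref{Tk} by contraction. Along a convergent sequence of parameters, the solutions are bounded in $X$ and locally equicontinuous on $(0,\infty)$. By dominated convergence every limit point is a fixed point. Uniqueness then gives locally uniform convergence, and the continuity of $\mathcal M$ and $\mathcal B$.

If $\mathcal M=\mathcal B=0$, then \eqref{sys} holds in $\mathcal D'(\R^d)$. If $U=O(r^{-s})$ at the origin, with $0<s\leq\sigma$, then $f(U)=O(r^{-s-2+\beta})$. Two integrations give $V,W=O(1+r^{-s+\beta/2})$. After finitely many steps $V$ and $W$ are bounded.
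\end{proof}

\section{Radiation of the nodal sphere and its extinction}

Throughout this section $(a,k)$ satisfies $\mathcal M(a,k)=0$, $k$ is large, and $p$ is not an odd integer. All estimates are uniform in $a$. We put $n=\lfloor p\rfloor+1$.

\begin{lemma}\label{reg}
On $[r_1/4,\infty)$ the function $U$ has exactly one zero $r_0$. We have $r_0\in(r_1,\rho)$, $|U|\simeq|r-r_0|$ on $[r_1/4,\rho]$, and $|U^{(l)}|\lesssim K$ on $[r_1/4,\infty)$ for $l\leq n+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{ext} and Proposition \ref{mod}, $-U\simeq K$ for $r\geq\rho$. For $r\geq r_1/4$ the function $w=r^{\frac{d-1}2}W$ satisfies
\[
w(r)=\frac1k\int_0^\infty\sin(kt)\,g(r+t)\,dt,\qquad g=r^{\frac{d-1}2}f(U)+\frac{(d-1)(d-3)}{4r^2}\,w.
\]
Hence
\begin{equation}\label{gain}
k|w^{(l)}(r)|+|w^{(l+1)}(r)|\leq2e^{-r}\int_{r_1/4}^\infty e^t|g^{(l)}|,
\end{equation}
where $g^{(l)}$ may be a measure. Suppose that the derivatives of $V$ and $W$ up to order $l\leq n$ are $O(K)$, as is true for $l=0$. We claim that the integral in \eqref{gain} is bounded.

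On $[\rho,\infty)$ this follows from $|\partial_r^if(U)|\lesssim K^p$ for $i\leq l$. On $[r_1/4,\rho]$ it is clear for $l\leq1$, since $f\in C^1$. The case $l=1$ of \eqref{gain} gives $W'=O(1/k)$. Together with the equation for $V$, this shows that $U-Q_a\to0$ in $C^1([r_1/4,\rho])$, and the assertions on $r_0$ follow. For $2\leq l\leq n$ we then have $|\partial_r^lf(U)|\lesssim|r-r_0|^{p-l}$, which is integrable if $p$ is not an integer. If $p$ is even, $\partial_r^nf(U)$ is a bounded function plus a bounded multiple of the Dirac mass at $r_0$. This proves the claim.

Now \eqref{gain} bounds $W^{(l+1)}$. Since $\mathcal M=0$, the equation for $V$ holds across $\rho$. It bounds $V^{(l+1)}$, because only derivatives of $f(U)$ of order at most $n-1\leq p$ are involved.
\end{proof}

Let $\zeta$ be a smooth cutoff, equal to $1$ for $r\leq r_1/2$ and to $0$ for $r\geq r_1$.

\begin{lemma}\label{osc}
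With $A_0=2\Gamma(p+1)\cos(\pi p/2)\,r_0^{\frac{d-1}2}f(U'(r_0))$, we have $|A_0|\simeq1$ and
\[
\mathcal I:=\int_0^\infty(1-\zeta)f(U)h\,r^{d-1}dr=k^{-p-1}\big(iA_0e^{i(kr_0-\theta_d)}+o(1)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{hankel} the integrand is $\psi f(U)e^{i(kr-\theta_d)}$. The derivatives of the amplitude $\psi=(1-\zeta)r^{\frac{d-1}2}(1+b(kr))$ grow at most polynomially, uniformly in $k$. Put $s=r-r_0$ and $q=U/s$. Near $s=0$, Lemma \ref{reg} shows that $|q|\simeq1$ and that $q$ has $n$ bounded derivatives. Moreover $sq^{(n+1)}=U^{(n+1)}-(n+1)q^{(n)}$ is bounded. The function $\Psi=\psi f(q)$ obeys the same derivative bounds, and $\psi f(U)=f(s)\Psi(s)$.

Let $\chi_0$ be a smooth cutoff equal to $1$ near $s=0$. By the Leibniz rule, the derivative of order $n+1$ of $\psi f(U)-\Psi(0)\chi_0(s)f(s)$ is $O(|s|^{p-n})$ near $s=0$ if $p$ is not an integer. If $p$ is even, it is bounded up to a Dirac mass. It decays exponentially at infinity, so its total variation is bounded. This difference therefore contributes $O(k^{-n-1})=o(k^{-p-1})$. Finally, the Fourier transform of the homogeneous distribution $f$ gives
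\[
\int_\R\chi_0(s)f(s)e^{iks}ds=2i\,\Gamma(p+1)\cos(\pi p/2)\,k^{-p-1}+O(k^{-n-1}).
\]
The cosine is not zero, since $p$ is not an odd integer.
\end{proof}

Next we show that the origin does not contribute at this order.

\begin{prop}\label{asy}
We have $\mathcal B(a,k)=-k^{-p-1}\big(A_0\sin(kr_0-\theta_d)+o(1)\big)$.
\end{prop}

\begin{proof}
We build a smooth approximate solution on $\overline\Omega$ by setting
\[
W_0=0,\qquad U_l=\mathcal V(a,W_l)+W_l,\qquad W_{l+1}=k^{-2}\big(f(U_l)-\Delta W_l\big).
\]
If $W_l=O(k^{-2})$, the contraction in $L^\infty(\Omega)$ gives $U_l=Q_a+O(k^{-2})\geq1/2$, so $f$ is smooth on the range of $U_l$. By Schauder estimates, $U_l-U_{l-1}$ is controlled by $W_l-W_{l-1}$ in every H\"older norm. By induction $W_{l+1}-W_l=O(k^{-2l-2})$ with all derivatives, and thus
\[
(\Delta+k^2)W_l-f(U_l)=k^2(W_l-W_{l+1})=O(k^{-2l}).
\]
We fix $l$ with $2l\geq p+2$. We extend $W_l$ to a radial function supported in $r\leq2r_1$, which is still $O(k^{-2})$ with all derivatives. Then $\Phi=(\Delta+k^2)W_l$ is bounded with all derivatives, $B_k\Phi=0$ and $T_k\Phi=W_l$. With $g=f(U)-\Phi$ we get
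\[
W-W_l=T_kg,\qquad\mathcal B=B_kg.
\]

Put $\mathcal E=\|W-W_l\|_{X(\Omega)}+k^{-p-2}$. The Lipschitz bounds for $\mathcal V$ and $f$ give $\|g\|_{Y(\Omega)}\lesssim\mathcal E$. Hence, by Lemma \ref{Tk},
\begin{equation}\label{inner}
\|T_k(\zeta g)\|_X\lesssim k^{-\beta}\mathcal E,\qquad|B_k(\zeta g)|\lesssim k^{1/2-\beta}\mathcal E.
\end{equation}
Integrating by parts in the term containing $\Phi$, we find
\begin{equation}\label{outer}
\int_0^\infty(1-\zeta)gh\,t^{d-1}dt=\mathcal I+O(k^{-p-2}).
\end{equation}
For $r\leq r_1$ the same integral over $(r,\infty)$ is therefore $O(k^{-p-1}+\mathcal E)$. Since $|j|+|(1-\chi(kr))y|\lesssim k^{1/2}r^{-\sigma}$, the definition of $T_k$ gives
\[
\|T_k((1-\zeta)g)\|_{X(\Omega)}\lesssim k^{-1/2}(k^{-p-1}+\mathcal E).
\]
Altogether $\mathcal E\lesssim k^{-\beta}\mathcal E+k^{-p-3/2}$, so $\mathcal E\lesssim k^{-p-3/2}$. By \eqref{inner} and \eqref{outer}, $\mathcal B=\Re\mathcal I+O(k^{-p-1-\beta})$, and we conclude by Lemma \ref{osc}.
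\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrad}]
Let $k_1$ be large and choose $k_2$ with $k_2r_1>k_1\rho+2\pi$. By Lemma \ref{shoot}, Proposition \ref{mod} and Lemma \ref{cont}, there is a connected subset of $\{\mathcal M=0\}$ in $I\times[k_1,k_2]$ that joins $k=k_1$ to $k=k_2$. On this set $kr_0$ is continuous and covers an interval of length $2\pi$. By Proposition \ref{asy}, $\mathcal B$ takes both signs there, so it vanishes at some point. We apply Proposition \ref{mod} and Lemma \ref{red}, and we let $k_1\to\infty$.
\end{proof}

\section{Vortex rings in $2D$}\label{secvor}

In this last section $d=2$ and $p\geq3$ is odd. For functions of the form $e^{im\theta}(V,W)(r)$, with $V,W$ real, \eqref{sys} becomes
\begin{equation}\label{sysm}
L_mV=V-f(U),\qquad L_mW+k^2W=f(U),\qquad L_m=\partial_r^2+\frac1r\partial_r-\frac{m^2}{r^2}.
\end{equation}

\subsection{The profile of the ring}
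We call $\kappa$ the parameter of the $1D$ system, and $(V_\kappa,W_\kappa)$ the solution of Section \ref{sec1D}, translated so that $\ell=0$. By Lemma \ref{nonzero} and the proof of Theorem \ref{thm1D}, the function $D(\kappa)=W_\kappa(0)$ is analytic for large $\kappa$ and changes sign infinitely often. Let $\kappa_0$ be one of its zeros, let $(V_*,W_*)$ be the corresponding odd solution, and put
\[
\Pi_0=\int_\R\big(2F(U_*)-V_*^2-\kappa_0^2W_*^2\big)dx,\qquad\Pi_1=\int_\R\big(2F(U_*)-(1+\kappa_0^2)W_*^2\big)dx.
\]
By Lemma \ref{unst} and Proposition \ref{pass}, $\Pi_0\to-2\int Q'^2$ and $\Pi_1\to4\int F(Q)$ as $\kappa_0\to\infty$. We fix $\kappa_0$ large, so that $\Pi_1>0$ and $\mu_0=-\Pi_0/\Pi_1>0$. From now on constants may depend on $\kappa_0$, and the large parameter is $m$.

Let $N$ be the order of the zero $\kappa_0$, let $\eta=\frac1{30N}$, and let $\mathcal K_m$ be the interval of those $\kappa>\kappa_0$ near $\kappa_0$ for which
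\begin{equation}\label{window}
m^{-2\eta}\leq mD(\kappa)^2\leq m^{-\eta}.
\end{equation}
On $\mathcal K_m$ we have $\kappa-\kappa_0=O(m^{-3\eta})$. We also set $L=\frac15\log m$.

\begin{lemma}\label{detune}
There is a complex number $z_0\neq0$ such that, for $\kappa\in\mathcal K_m$,
\[
(W_\kappa'+i\kappa W_\kappa)(L)=2D(\kappa)e^{i\kappa L}(z_0+o(1)).
\]
Moreover $(V_\kappa,W_\kappa)(x)=-(V_\kappa,W_\kappa)(-x)+O(m^{-1/4})$ in $C^1([0,L])$.
\end{lemma}

\begin{proof}
The difference $(v,w)$ of the two solutions in the last formula has data $(v,v',w,w')=(0,0,2D,0)$ at $x=0$. The linear flow at the origin grows like $e^x$, and the reflected solution is $O(e^{-x})$. By Gronwall's lemma the difference is $O(|D|e^{1.1x})$ as long as it is smaller than $e^{-x}$. This holds up to $L$, and it gives the second assertion.

The function $z=w'+i\kappa w$ then satisfies $|(e^{-i\kappa x}z)'|\lesssim|D|e^{-0.9x}$. By dominated convergence, $e^{-i\kappa L}z(L)/(2D)$ tends to $z_0=\lim_{x\to\infty}e^{-i\kappa_0x}(\hat w'+i\kappa_0\hat w)$, where $(\hat v,\hat w)$ solves the system linearized at $(V_*,W_*)$ with data $(0,0,1,0)$. The reflected solution contributes $O(e^{-pL})=o(D)$ to the first formula.

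It remains to see that $z_0\neq0$. Since $f'(U_*)=O(e^{-2x})$, to every real solution of the linearized system we can attach the limit above and the limit $\alpha$ of $e^{-x}\hat v$. By Levinson's theorem the resulting linear map onto $\mathbb C\times\R$ is surjective, so its kernel is spanned by $(V_*',W_*')$. The quantity
\[
V_*'\hat v'-V_*''\hat v-W_*'\hat w'+W_*''\hat w
\]
is constant, and at infinity it is a nonzero multiple of $\alpha$. For our data it equals $W_*''(0)=0$, so $\alpha=0$. If $z_0=0$, then $(\hat v,\hat w)$ is a multiple of $(V_*',W_*')$. This is impossible, because $\hat v(0)=0$, $\hat w(0)=1$ and $V_*'(0)\neq0$.
\end{proof}

Our parameters are $(\mu,\kappa)\in[\mu_0/2,2\mu_0]\times\mathcal K_m$. We put
\[
s=\sqrt{1+\mu},\qquad k^2=\mu+s^2\kappa^2,\qquad R=\frac m{\sqrt\mu},\qquad R_1=R-\frac Ls,\qquad R_0=\frac mk.
\]
Since $\kappa_0$ is large, $R_0<R_1/4$. In the variable $x=s(R-r)$, and after division of the unknowns by $s^{\frac2{p-1}}$, the system \eqref{sysm} on $r\geq R_1$ is the $1D$ system with parameter $\kappa$, up to linear terms with coefficients $O((1+|x|)/m)$.

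We now write $h=J+iY=H_m(kr)$, so that $r(JY'-J'Y)=2/\pi$. We recall the following facts (see \cite{W}, Chapters VIII, XIII and XV):
\begin{itemize}
\item for $r\geq R_0$, the modulus $|h|$ is decreasing and
\[
\frac2{\pi kr}\leq|h|^2\lesssim(k^2r^2-m^2+m^{4/3})^{-1/2};
\]
\item $J(R_0)\simeq|h(R_0)|\simeq m^{-1/3}$, and on $(0,R_0]$ we have $J>0$ and $m^{-1/3}\lesssim J'/J\leq m/r$;
\item when $kr/m$ stays in a compact subset of $(1,\infty)$, Debye's formulas give
\begin{equation}\label{debye}
h=|h|e^{i(m\Theta(kr/m)-\pi/4)}(1+o(1)),\qquad h'=i\sqrt{k^2-m^2/r^2}\;h\,(1+o(1)),
\end{equation}
where $\Theta(t)=\sqrt{t^2-1}-\arccos(1/t)$ has positive derivative.
\end{itemize}

\begin{lemma}\label{outring}
There is an exponentially decaying solution to \eqref{sysm} on $[R_1,\infty)$, continuous in $(\mu,\kappa)$, with the following properties:
\begin{itemize}
\item $-V(R_1)\simeq-V'(R_1)\simeq m^{-1/5}$;
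\item the number $c_1\in\mathbb C$ defined by $W=\Im(\bar hc_1)$ and $W'=\Im(\bar h'c_1)$ at $R_1$ satisfies $|c_1|^2\simeq mD^2$, and it has a continuous argument equal to $m\Theta(k/\sqrt\mu)+O(\log m)$;
\item $\int_{R_1}^\infty\big(2F(U)-V^2-k^2W^2\big)r\,dr=Rs^{\frac4{p-1}-1}\big(\Pi_1(\mu-\mu_0)+O(m^{-3\eta})\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho=R+C_0$ with $C_0$ a large constant, and use the norm $\sup_{r\geq\rho}e^{(r-\rho)/2}|\cdot|$. The Dirichlet inverse of $1-L_m$ on $(\rho,\infty)$ is bounded in this norm by the maximum principle. The inverse of $L_m+k^2$ given by
\[
g\mapsto\frac\pi2\Im\Big(\overline{h(r)}\int_r^\infty hg\,t\,dt\Big)
\]
is bounded as well, because $r|h|^2\lesssim1$. Both bounds are uniform in $m$ and $C_0$. The rescaled pair $(V_\kappa,W_\kappa)$ is small on $[\rho,\infty)$ and solves \eqref{sysm} up to an error $O(1/m)$. By contraction there is an exact solution at distance $O(1/m)$, and the equations give the same bound on first derivatives.

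We continue this solution up to $x=L$. By Gronwall's lemma its distance from $(V_\kappa,W_\kappa)$ remains $O(m^{-1}e^{1.1L})=o(D)$ in $C^1$. The first and third properties now follow from Lemma \ref{detune}, since
\[
2s^2F-V^2-k^2W^2=(2F-V^2-\kappa^2W^2)+\mu\big(2F-(1+\kappa^2)W^2\big).
\]
By \eqref{debye}, $\partial_xW+i\kappa W=\kappa\bar hc_1(1+o(1))$ at $R_1$. As $|h(R_1)|^2\simeq1/m$ and $D$ has a constant sign on $\mathcal K_m$, Lemma \ref{detune} and \eqref{debye} give the second property.
\end{proof}

\subsection{The interior of the ring}
Let $\Lambda=|h|$ on $[R_0,R_1]$, and $\Lambda=|h(R_0)|J/J(R_0)$ on $(0,R_0]$.

\begin{lemma}\label{inring}
The solution of Lemma \ref{outring} extends to a continuous pair $(V,W)$ on $[0,\infty)$, which depends continuously on $(\mu,\kappa)$, is $O(r^m)$ at the origin, and solves \eqref{sysm} except for a jump of $V'$ at $R_1$ and a jump of $W'$ at $R_0$. Moreover:
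\begin{itemize}
\item $V'(R_1^-)<0$;
\item the jump of $W'$ vanishes if and only if $\mathcal B=0$, where $\mathcal B$ is continuous and $\mathcal B=\Re c_1+o(|c_1|)$;
\item $\int_0^{R_1}W^2r\,dr\simeq m|c_1|^2$ and $\int_0^{R_1}\big(F(U)+V^2\big)r\,dr=O(m^{4/5})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tau=V(R_1)I_m(r)/I_m(R_1)$. Since $I_m'/I_m\geq m/r$, we have $|\tau|\lesssim m^{-1/5}(r/R_1)^m$. Note also that $m^{-1/2}(r/R_1)^m\lesssim\Lambda\lesssim m^{-1/3}$.

Given a source $g$ on $(0,R_1)$, we define $V=\tau+G_mg$, where $G_m$ is the Dirichlet inverse of $1-L_m$. We define $W$ by
\begin{align*}
W(r)&=\Im\Big(\overline{h(r)}\Big(c_1+\frac\pi2\int_r^{R_1}hg\,t\,dt\Big)\Big),&&R_0\leq r\leq R_1,\\
W(r)&=J(r)\Big(\frac{W(R_0)}{J(R_0)}-\int_r^{R_0}\frac1{tJ(t)^2}\int_0^tJg\,t'dt'\,dt\Big),&&0<r\leq R_0.
\end{align*}
Then $L_mW+k^2W=g$ away from $R_0$, and $W$ has the prescribed Cauchy data at $R_1$. By comparing the Wronskian $r(JW'-J'W)$ on the two sides of $R_0$, we see that $W'$ is continuous exactly when
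\[
\mathcal B:=\Re c_1+\frac\pi2\int_0^{R_1}Jg\,t\,dt=0.
\]

Suppose that $|g|\leq q\Lambda$, with $q=\Lambda^2+(r/R_1)^{2m}$. The bounds on $h$ give $\int_{R_0}^{R_1}q\Lambda^2t\,dt\lesssim\log m$. On $(0,R_0]$ we have $q\lesssim J^2$, and $J'/J\gtrsim m^{-1/3}$ yields
\[
\int_0^tJ^4t'dt'\lesssim m^{1/3}tJ(t)^4\lesssim1,\qquad m^{1/3}\int_0^{R_0}J^2dt\lesssim1.
\]
Hence $g$ contributes $O(\Lambda\log m)$ to $W$ and $O(\log m)$ to $\mathcal B$.

Next, $L_m|h|=(\vartheta^2-k^2)|h|$ with $\vartheta=2/(\pi r|h|^2)\leq k$, and $L_mJ=-k^2J$. The corner of $\Lambda$ at $R_0$ is concave, so $(1-L_m)\Lambda\geq\Lambda$ in the sense of distributions. By the maximum principle $|G_mg|\leq\Lambda\sup(|g|/\Lambda)$.

We take $g=f(\tau+u)$ with $|u|\leq a\Lambda$, where $a=Cm^{-\eta/2}\geq2|c_1|$. Then
\[
|g|\lesssim\big(a^3\Lambda^2+m^{-1/10}(r/R_1)^{2m}\big)\Lambda,\qquad|f'(\tau+u)|\lesssim(a^2+m^{-2/5})\,q.
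\]
By \eqref{window}, $(a^3+m^{-1/10})\log m=o(m^{-\eta})=o(|c_1|)$. So $u\mapsto V+W-\tau$ is a contraction of this ball, in the norm $\sup|u|/\Lambda$. Its fixed point is continuous in the parameters, as in Proposition \ref{mod}, and it satisfies
\[
|V-\tau|\lesssim m^{-1/10}\Lambda,\qquad|W|\lesssim|c_1|\Lambda,\qquad W=\Im(\bar hc_1)+o(|c_1|\Lambda)\ \text{ on }[R_0,R_1].
\]
The integral estimates follow from these bounds, from $\int_0^{R_1}\Lambda^2r\,dr\lesssim m$, and from \eqref{debye} on $[R_1/2,R_1]$. Finally, on $[R_1-1,R_1]$ both $g$ and $V-\tau$ are $O(m^{-3/5})$. So the equation gives $V'(R_1^-)=\tau'(R_1)+O(m^{-3/5})$, while $-\tau'(R_1)\gtrsim m^{-1/5}$.
\end{proof}

\subsection{Extinction of the two jumps}

\begin{proof}[Proof of Theorem \ref{thmvor}]
Consider the continuous function
\[
P(\mu,\kappa)=\int_0^\infty\big(2F(U)-V^2-k^2W^2\big)r\,dr.
\]
Wherever \eqref{sysm} holds, twice the integrand is the derivative of
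\[
r^2(V'^2-W'^2)-m^2(V^2-W^2)+r^2\big(2F(U)-V^2-k^2W^2\big).
\]
If $\mathcal B=0$ we obtain $2P=R_1^2\big(V'(R_1^-)^2-V'(R_1^+)^2\big)$. Both one-sided derivatives are negative. So it is enough to find a common zero of $P$ and $\mathcal B$.

By Lemmas \ref{outring} and \ref{inring},
\[
m^{-1}P=C_1(\mu-\mu_0)-C_2\,mD(\kappa)^2+O(m^{-3\eta}),
\]
where the coefficients satisfy $C_1\simeq C_2\simeq1$. Thus $P<0$ for $\mu=\mu_0/2$ and $P>0$ for $\mu=2\mu_0$. By Lemma \ref{cont}, a connected subset of $\{P=0\}$ joins the two ends of $\mathcal K_m$. By \eqref{window}, we have $\mu-\mu_0\simeq m^{-2\eta}$ at one end and $\mu-\mu_0\simeq m^{-\eta}$ at the other, while $\kappa$ varies by $O(m^{-3\eta})$ only. Since
\[
k^2/\mu=1+\kappa^2(1+1/\mu),
\]
the argument of $c_1$ varies by at least a constant times $m^{1-\eta}$ along this set. Hence $\mathcal B=\Re c_1+o(|c_1|)$ takes both signs on it, and vanishes at some point.

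At that point $e^{im\theta}(V,W)$ is a bounded, exponentially decaying solution to \eqref{sys} on $\R^2$ with $k>\kappa_0$. Since $\kappa_0$ can be taken arbitrarily large, Lemma \ref{red} completes the proof.
\end{proof}

\end{document}
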